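\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bH}{\bar{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\title{\bf Characterization of KAM tori \\by action minimizing diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We study the effective Hamiltonian $\bH(c,\ep)$ of action minimizing diffusions on $\T^d$ with viscosity $\ep$, for a smooth time-periodic potential of arbitrary size. For $d\le5$, we prove that a class $c$ with a Diophantine rotation vector carries a smooth KAM torus if and only if its Mather measure is unique and $\bH$ has a Taylor expansion at $(c,0)$. The same holds in every dimension if uniqueness is replaced by first order convergence of the viscous solutions.
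\end{abstract}

\tableofcontents

\section{Introduction}

We show that the minimal average action of controlled diffusions detects whether a weak KAM solution is a genuine KAM torus, at any distance from integrable systems.

\subsection{Action minimizing diffusion and KAM torus}

Let $\M:=\T^d\times\T$, $V\in C^\infty(\M)$, $c\in\R^d$ and $L^{(c)}(x,t,v):=\frac12|v|^2-c\cdot v-V(x,t)$. We write $D$ for the gradient in $x$. For $\ep\in\R$, consider the cell problem
\begin{equation}\label{cell}
\partial_tu+\frac12|c+Du|^2+V=\ep\Delta u+\bH(c,\ep)\quad\mbox{in }\M .
\end{equation}
It is solvable for exactly one constant $\bH(c,\ep)$, the effective Hamiltonian. For $\ep\ne0$, the solution $u_\ep$ is smooth and unique up to constants, and $-\bH(c,\ep)$ is the least long-time average of $L^{(c)}$ among controlled diffusions with noise $\sqrt{2|\ep|}\,dW$. The two signs of $\ep$ correspond to the backward and the forward process. These are the continuous counterparts of the two families of random walks in Soga \cite{Soga}. For $\ep=0$, the viscosity solutions $u_0$ are the weak KAM solutions, which in general are only Lipschitz.

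A \emph{KAM torus} of class $c$ and frequency $\omega$ consists of a $C^\infty$-solution $u_0$ of \eqref{cell} with $\ep=0$ and a map $\theta(x,t)=x+\chi(x,t)$, $\chi\in C^\infty(\M;\R^d)$, such that each $\theta(\cdot,t)$ is a diffeomorphism of $\T^d$ and
\begin{equation}\label{angle}
\partial_t\theta+D\theta\,(c+Du_0)=\omega .
\end{equation}
Thus the graph of $c+Du_0$ is invariant, and the flow on it is smoothly conjugate to a linear flow. We call $\omega$ \emph{nonresonant} if $k\cdot\omega\notin\Z$ for all $k\in\Z^d\setminus\{0\}$. We call it \emph{Diophantine} if ${\rm dist}(k\cdot\omega,\Z)\ge C^{-1}|k|^{-C}$ for these $k$ and some $C$.

A function $F$ \emph{has a Taylor expansion at} $z_0$ if for every $N$ there is a polynomial $P_N$ with $F(z)-P_N(z)=O(|z-z_0|^{N+1})$. No bound on derivatives of $F$ is assumed. We use two conditions on $c$:
\begin{itemize}
\item[(U)] The Mather measure of $L^{(c)}$ is unique.
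\item[(R)] There are a weak KAM solution $u_0$ and $p>\max\{d,2\}$ such that
$$\sup_t\|Du_\ep(\cdot,t)-Du_0(\cdot,t)\|_{L^p(\T^d)}\le C|\ep|\quad\mbox{for all small }\ep\neq0.$$
\end{itemize}
For each $c$, condition (U) holds for a generic $V$ by Ma\~n\'e \cite{Mane}. Our main results, Theorems \ref{low} and \ref{main}, are the following.

\medskip
\noindent{\it Let $d\le5$ and assume {\rm (U)}. If the scalar function $\bH(c,\cdot)$ has a Taylor expansion at $0$, then the weak KAM solution is $C^\infty$ and the Mather measure has a smooth positive density. If $\bH$ has a Taylor expansion at $(c,0)$, then there is a KAM torus of class $c$.

When $D_c\bH(c,0)$ exists and is Diophantine, a KAM torus of class $c$ exists if and only if $\bH$ has a Taylor expansion at $(c,0)$ and {\rm (R)} holds. This is true for every $d$. For $d\le5$, one can replace {\rm (R)} with {\rm (U)}.}
\medskip

In the first paragraph there is no smallness of $V$, no arithmetic condition, no nondegeneracy of $\bH$ and no invariant graph given in advance. The proof solves no small divisor problem. It rests on an identity which says that the $2j$-th derivative of $\bH$ with respect to $\ep^2$ is the squared norm of the $j$-th derivative of the solution, up to cubic and higher terms.

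In Section 2, we write \eqref{cell} in a form symmetric under time reversal, derive (R) from (U) for $d\le5$, and prove analytic dependence on $(c,\ep)$ with polynomial bounds. In Section 3, we obtain smoothness of the solution, the angle variable $\theta$ and the characterization.

\subsection{Weak KAM theory and related literature}

Aubry-Mather theory and weak KAM theory \cite{Mather91}, \cite{Fathi} attach minimizing measures and Lipschitz solutions to every class $c$. They leave open which classes carry smooth tori. For twist maps, Mather \cite{Mather86} characterizes the existence of a Lipschitz invariant circle by the vanishing of a barrier. The a posteriori theorems of Salamon-Zehnder \cite{SZ} and the breakdown criterion of Calleja-de la Llave \cite{CL} start from an approximate torus that already has many derivatives. Whether regularity of the minimal action forces invariant tori is a question studied by Massart-Sorrentino \cite{MS}, for $\ep=0$ and on surfaces. Evans-Gomes \cite{EG} use second differences of $\bH(\cdot,0)$ to obtain $L^2$-estimates on the Mather set, and propose $x+D_cu$ as a weak angle variable. We use this variable at positive viscosity.

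Jauslin-Kreiss-Moser \cite{JKM} introduce viscosity as a way to approximate Aubry-Mather sets. Nishida-Soga \cite{NS} do this with finite differences. Soga \cite{Soga} builds a weak KAM theory for random walks on a grid of mesh $h$ in any dimension, whose effective Hamiltonian converges at the rate $\sqrt h$. Error estimates under the \emph{assumption} of a Diophantine KAM torus are due to Bessi \cite{Bessi} and Soga \cite{Soga16}. We go in the opposite direction, from the behavior of the approximation to the existence of the torus. In general the vanishing viscosity limit is singular. It is governed by Lyapunov exponents in hyperbolic situations \cite{Bessi}, \cite{An}, \cite{AIPS}, and it may fail to exist \cite{LTY}.

For $\ep\neq0$, the effective Hamiltonian is studied by Gomes \cite{Gomes} and Iturriaga-S\'anchez Morgado \cite{IS}. The closest work on its regularity in $\ep$ is Tu-Zhang \cite{TZ}, who prove for autonomous Tonelli Hamiltonians that it is $C^1$ for $\ep>0$ and Lipschitz up to $\ep=0$. To our knowledge, neither smoothness of a weak KAM solution nor existence of a KAM torus has been deduced from asymptotics of the viscous effective Hamiltonian.

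Several ingredients come from earlier work. The variables $(S,\rho)$ and the functional $\cL_s$ below are of the type used by Guerra-Morato \cite{GM}, Evans \cite{Evans} and Anantharaman \cite{An}. Lemma \ref{two} is a monotonicity identity of Lasry-Lions type \cite{LL}. The truncation in Subsection 3.1 is Wigner's $2n+1$ rule. The positivity that it uncovers is a nonlinear analogue of the Stieltjes representation of effective diffusivities by Avellaneda-Majda \cite{AM}.

This positivity uses that the noise matches the kinetic energy. We therefore make no claim for general Tonelli Hamiltonians or for the grid scheme of \cite{Soga}. We do not know whether (U) can be dropped for $2\le d\le5$, or whether (R) can be replaced with (U) for $d\ge6$.

\section{Viscous cell problem and Mather measure}

We fix $c$ and take $|\ep|$ small. Constants do not depend on $\ep$. An integral without a domain is over $\M$, and
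$$\|g\|:=\|g\|_{L^2(\M)},\qquad \|g\|_p:=\sup_t\|g(\cdot,t)\|_{L^p(\T^d)}.$$
The notation $A_\ep\lesssim\ep^\kappa$ means that $A_\ep\le C_\nu|\ep|^{\kappa-\nu}$ for every $\nu>0$.

A compactly supported probability measure on $\M\times\R^d$ is \emph{closed} if it annihilates $\partial_t\varphi+v\cdot D\varphi$ for all $\varphi\in C^1(\M)$. We use the following standard facts \cite{Mather91}, \cite{Mane}, \cite{Ber1}, \cite{Ber2}, \cite{Fathi}:
\begin{itemize}
\item[(M1)] The minimum of the integral of $L^{(c)}$ over closed measures is $-\bH(c,0)$. The minimizers are the Mather measures. They are invariant under the Euler-Lagrange flow.
\item[(M2)] The Mather set is the graph of a Lipschitz function $v_0$ over a compact subset of $\M$. Every weak KAM solution satisfies $c+Du_0=v_0$ on this subset.
\item[(M3)] Every invariant probability measure on the Mather set is a Mather measure.
\end{itemize}

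\subsection{Symmetric form of cell problem}

For $\ep\ne0$, the substitution $u=-2\ep\log f$ shows that $\bH(c,\ep)$ is the principal eigenvalue of
$$-2\ep(\partial_t+c\cdot D)+2\ep^2\Delta+\tfrac12|c|^2+V$$
on $\M$. This eigenvalue is simple \cite{Hess}, so it and the normalized eigenfunction are real analytic in $(c,\ep)$. Changing the sign of $\ep$ gives the adjoint operator. Hence $\bH$ is even in $\ep$. It is continuous at $\ep=0$ by stability of viscosity solutions.

Differentiate \eqref{cell} twice in a unit direction $e$. At a maximum point of $\ep\,\partial_e^2u_\ep$ we get $(\partial_e^2u_\ep)^2\le\max|D^2V|$. Therefore
\begin{equation}\label{semi}
\ep D^2u_\ep\le C|\ep|\,{\rm Id},\qquad |Du_\ep|\le C .
\end{equation}

For $\ep>0$ and $s=\ep^2$, define $S_s$ and $R_s$ by $u_{\pm\ep}=S_s\mp\ep R_s$. We choose the additive constants so that $\int S_s=0$ and $\int e^{R_s}=1$. Set
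$$\rho_s:=e^{R_s},\quad v_s:=c+DS_s,\quad Q_s:=\Delta R_s+\tfrac12|DR_s|^2,\quad a(s):=\bH(c,\sqrt s).$$
The sum and the difference of the equations for $u_{\pm\ep}$ are
\begin{equation}\label{sym}
\partial_tS_s+\tfrac12|v_s|^2+V+sQ_s=a(s),\qquad \partial_t\rho_s+\dv(\rho_sv_s)=0 .
\end{equation}
In particular, $\rho_s(\cdot,t)$ has mass one for every $t$, and $X_s:=\partial_t+v_s\cdot D$ is antisymmetric in $L^2(\rho_s)$. We write $\Delta_\rho g:=\rho^{-1}\dv(\rho Dg)$ and $I(s):=\int|DR_s|^2\rho_s$. Equations \eqref{sym} say that $(S_s,\rho_s)$ is a critical point of
$$\cL_s(S,\rho):=\int\Big(\partial_tS+\frac12|c+DS|^2+V\Big)\rho-\frac s2\int\frac{|D\rho|^2}{\rho}$$
under the constraint $\int\rho=1$. Since $\int Q_s\rho_s=-I(s)/2$, the critical value is $a(s)$.

\begin{Lemma}\label{two}
The function $a$ is convex, $a'=-I/2$, and
$$a(s)-a(s')-a'(s')(s-s')=\frac12\int\big(|v_s-v_{s'}|^2+s|DR_s-DR_{s'}|^2\big)\rho_{s'} .$$
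\end{Lemma}
\begin{proof}
Subtract the first equation of \eqref{sym} at $s'$ from the one at $s$, and integrate against $\rho_{s'}$. We have $\int X_{s'}(S_s-S_{s'})\rho_{s'}=0$ and
$$\int Q_s\rho_{s'}=\frac12\int|DR_s-DR_{s'}|^2\rho_{s'}-\frac12I(s').$$
This gives the identity with $-I(s')/2$ in place of $a'(s')$. Its right hand side is nonnegative and $O(|s-s'|^2)$ as $s\to s'$, which gives the other claims.
\end{proof}

If $\bH(c,\cdot)$ has a Taylor expansion at $0$, then evenness implies
\begin{itemize}
\item[(E)] $a(s)=a(0)+a_1s+O(s^2)$ for some $a_1\in\R$.
\end{itemize}
Under (E), convexity gives $a'(s)=a_1+O(s)$, and Lemma \ref{two} gives
\begin{equation}\label{base}
\int\big(|v_s-v_{s'}|^2+s|DR_s-DR_{s'}|^2\big)\rho_{s'}\le Cs^2\quad\mbox{for }0<s'\le4s .
\end{equation}

\subsection{Estimates along minimizing curves}

In this subsection we assume (E) and the following condition:
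\begin{itemize}
\item[(O)] There is a weak KAM solution $u_0$ such that $Du_0$ is Lipschitz in $x$ uniformly in $t$. For each small $\ep\ne0$ there is a time $t_\ep$ with $\osc(u_\ep-u_0)(\cdot,t_\ep)\le C|\ep|$.
\end{itemize}
Note that (R) implies (O). Indeed, \eqref{semi} for both signs of $\ep$ gives $|D^2u_0|\le C$ in the limit, and Morrey's inequality bounds the oscillation.

Under (O), $u_0$ is a $C^1$-solution, and the integral curves $\gamma$ of $v_0:=c+Du_0$ satisfy $\gamma''=-DV(\gamma,t)$. We use the \emph{moving coordinates} $(y,t)$ given by $x=\gamma(t)+\sqrt{|\ep|}\,y$. For $m\ge1$, let $|g|_m$ be the supremum over $\gamma$ of the $C^m$-norm of $g$ in these coordinates on $\{|y|\le m\}\times\R$. This norm depends on $\ep$. Passing to a comparable $\ep$ only changes $m$ and the constants.

\begin{Lemma}\label{chart}
For every $m$, we have $|R_s|_m+|v_s|_m\le C_m$. Up to an additive constant, $|u_{\ep'}-u_\ep|_m\le C_m|\ep|$ whenever $1/2\le|\ep'/\ep|\le2$. In moving coordinates, the coefficients of $X_s$ and all their derivatives are uniformly bounded for bounded $y$.
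\end{Lemma}
\begin{proof}
Let $w=u_\ep-u_0$. By \eqref{semi} and (E),
$$\frac d{dt}w(\gamma(t),t)=-\frac12|Dw|^2+\ep\Delta u_\ep+a(\ep^2)-a(0)\le C|\ep| .$$
Follow $\gamma$ from time $t_\ep$ to time $t_\ep+1$ and use periodicity. This gives $\osc_\M w\le C|\ep|$. After adding a constant to $u_\ep$, we have $|w|\le C|\ep|$. With $\xi=\sqrt{|\ep|}\,y$, set
$$U_\ep(y,t):=\ep^{-1}\big\{u_\ep(\gamma+\xi,t)-u_0(\gamma,t)-Du_0(\gamma,t)\cdot\xi\big\}.$$
This function is uniformly bounded for bounded $y$. Since $\gamma''=-DV$, it solves
\begin{gather*}
{\rm sgn}(\ep)\,\partial_tU_\ep+\tfrac12|D_yU_\ep|^2-\Delta_yU_\ep=-W,\\
W:=|\ep|^{-1}\big\{V(\gamma+\xi,t)-V(\gamma,t)-DV(\gamma,t)\cdot\xi-a(\ep^2)+a(0)\big\}.
\end{gather*}
All derivatives of $W$ are uniformly bounded for bounded $y$. The function $e^{-U_\ep/2}$ solves a linear heat equation with potential $W/2$. Hence interior estimates bound all derivatives of $U_\ep$.

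The claims follow, because for $\ep>0$
$$R_s=-\tfrac12(U_\ep+U_{-\ep})+{\rm const.},\qquad X_s=\partial_t+\tfrac12D_y(U_\ep-U_{-\ep})\cdot D_y,$$
and $v_s-\gamma'=\frac12\sqrt\ep\,D_y(U_\ep-U_{-\ep})$. The constant is bounded since $\int e^{R_s}=1$.
\end{proof}

In particular, $C^{-1}\le\rho_s\le C$, so the weight in \eqref{base} can be omitted.

\begin{Lemma}\label{inter}
\begin{enumerate}
\item Let $F_\ep$ be smooth maps from a fixed box into normed spaces. Suppose that the derivatives of each order $j$ are bounded by $C_j|\ep|^{-A}$, with $A$ independent of $j$. If the norm of $F_\ep$ is $\lesssim\ep^\kappa$ on the box, then so is the norm of each derivative.
\item Suppose that $|g_\ep|_m\le C_m|\ep|^{-A}$, with $A$ independent of $m$, and that $\|g_\ep\|\lesssim\ep^\kappa$. Then
$$\|D^mg_\ep\|_p\lesssim\ep^{\kappa-\frac m2-\frac d2(\frac12-\frac1p)}\quad\mbox{for }m\ge0,\ 2\le p\le\infty .$$
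\end{enumerate}
\end{Lemma}
\begin{proof}
On a fixed box or cylinder in $\R^n$, for $0<\lambda\le1$ and $m<N$, one has
$$\|G\|_{C^m}\le C\big(\lambda^{-m}\|G\|_{C^0}+\lambda^{N-m}\|G\|_{C^N}\big).$$
For scalar $G$, the first term may be replaced by $\lambda^{-m-n/2}\|G\|_{L^2}$. Take $\lambda=|\ep|^\nu$ and $N$ large. This gives claim 1.

For claim 2, apply the second inequality on unit cylinders in moving coordinates. The $L^2$-norm there is at most $C|\ep|^{-d/4}\|g_\ep\|$, which gives the case $p=\infty$. For $p=2$, cover $\T^d\times\{t\}$ by $O(|\ep|^{-d/2})$ balls of radius $\sqrt{|\ep|}$ with bounded overlap. The corresponding cylinders have bounded overlap, since the flow of $v_0$ is bi-Lipschitz. Now sum the squared inequalities. H\"older's inequality gives the other $p$.
\end{proof}

\subsection{First order convergence in low dimension}

This is the only subsection whose arguments use $d\le5$. Set $\ell_k:=2^{-k}$.

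\begin{Lemma}\label{ball}
Let $d\le5$, and let $\phi\in H^1(\T^d)$ be nonnegative and not identically zero. Suppose that smooth functions $F_k$ satisfy, for all large $k$,
$$D^2F_k\ge-C_0\ell_k^{-2}\,{\rm Id},\qquad \int_{\T^d}|D\phi-\phi DF_k|^2dx\le C_0\ell_k^{3.9}.$$
Then $\phi$ lies between two positive constants a.e.\ on some ball.
\end{Lemma}
\begin{proof}
If $D^2F\ge-C\ell^{-2}\,{\rm Id}$, we have two elementary facts:
\begin{itemize}
\item[(a)] If $\osc_{B(x,\ell)}F\le\Lambda$, then $|DF(x)|\le(\Lambda+C)/\ell$.
\item[(b)] If $|DF|\le\Lambda/\ell$ on $B(x,\ell)$ outside a set of measure less than $c_d\ell^d$, then $|DF(x)|\le2(\Lambda+C)/\ell$.
\end{itemize}
In (b), $c_d\ell^d$ is the volume of a cap $\{y\in B(x,\ell)\,|\,(y-x)\cdot e\ge\ell/2\}$ with $|e|=1$. One takes $e$ in the direction of $DF(x)$ and uses $(DF(y)-DF(x))\cdot(y-x)\ge-C$ at a good point $y$ of the cap.

Let $x_0$ be a Lebesgue point of $\phi$ and $|D\phi|^2$ with $\phi(x_0)>0$. Let $k_0$ be large and $\ell:=\ell_{k_0}$. The constants below do not depend on $k_0$. The integral of $\phi^2|DF_{k_0}|^2$ over $B(x_0,10\ell)$ is at most $C(\ell^d+\ell^{3.9})$. Hence $|DF_{k_0}|\le1/\ell$ on this ball outside a set of measure $o(\ell^d)$. By (b), the oscillation of $F_{k_0}$ on $B(x_0,9\ell)$ is at most a constant $\Lambda$.

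Put $B_k:=B(x_0,5\ell+4\ell_k)$. We prove by induction that $\osc_{B_k}F_k\le\Lambda+1$ for $k\ge k_0$. Assume this up to $k$, and set $\psi_k:=\phi\,e^{F_k(x_0)-F_k}$. Its mean $\bar\psi_k$ on $B_k$ lies between two positive constants, and $\|D\psi_k\|_{L^2(B_k)}^2\le C\ell_k^{3.9}$. The Sobolev-Poincar\'e inequality gives
\begin{equation}\label{L3}
\int_{B_k}|\psi_k-\bar\psi_k|^3dx\le C\ell_k^{5.85}.
\end{equation}
Therefore $\phi\ge C^{-1}$ on $B_k\setminus E$, where $|E|\le C\ell_k^{5.85}$. For $h:=F_{k+1}-F_k$, the hypothesis gives $\int_{B_k\setminus E}|Dh|^2dx\le C\ell_k^{3.9}$. So $|Dh|\le1/\ell_k$ on $B_k$ outside a set of measure $C\ell_k^{5.85}=o(\ell_k^d)$.

Apply (a) to $F_k$ and then (b) to $F_{k+1}$. This gives $|Dh|\le C/\ell_k$ everywhere on $B_{k+1}$. Consequently,
$$\int_{B_{k+1}}|Dh|^{5.5}dx\le C\ell_k^{-3.5}\big(\ell_k^{3.9}+\ell_k^{-2}\ell_k^{5.85}\big)\le C\ell_k^{0.35}.$$
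Since $5.5>d$, Morrey's inequality yields $\osc_{B_{k+1}}h\le C\ell_k^{0.06}$. For large $k_0$, the sum of these increments is less than $1$, and the induction closes. Letting $k\to\infty$ in \eqref{L3} proves the lemma on $B(x_0,5\ell)$.
\end{proof}

\begin{Prop}\label{UR}
Let $d\le5$. Then {\rm (E)} and {\rm (U)} imply {\rm (R)} with $p=6$.
\end{Prop}
\begin{proof}
The lift of $\rho_s\,dxdt$ to the graph of $v_s$ is closed. By \eqref{sym}, its action is $-a(s)+sa'(s)$, which tends to $-\bH(c,0)$. By \eqref{semi}, (M1) and (U), these lifts converge to the Mather measure as $s\to0$. Let $\mu$ be its projection to $\M$.

For a smooth vector field $\xi$, we have
$$\int(\dv\xi+DR_s\cdot\xi)\rho_{s'}=\int(DR_s-DR_{s'})\cdot\xi\,\rho_{s'}.$$
Let $s'\to0$ and use \eqref{base}. We find $G\in L^2(\mu;\R^d)$ such that $D\mu=G\mu$ in distributions and
\begin{equation}\label{limit}
\int\big(|v_s-v_0|^2+s|DR_s-G|^2\big)d\mu\le Cs^2 .
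\end{equation}
Write $\mu=\mu_t\,dt$, where the family $\mu_t$ is transported by the flow. For a.e.\ $t$, we have $D\mu_t=G\mu_t$. Hence $\mu_t=\rho_0(\cdot,t)dx$, and $\phi:=\sqrt{\rho_0(\cdot,t)}$ belongs to $H^1$ with $2D\phi=G\phi$.

Take $s_k:=\ell_k^4$ and $F_k:=R_{s_k}(\cdot,t)/2$. Since $\sum\ell_k^{-3.9}\ell_k^4<\infty$, estimates \eqref{semi} and \eqref{limit} show that Lemma \ref{ball} applies for a.e.\ $t$. Fix such a $t$. Then $\rho_0(\cdot,t)$ lies between positive constants on an open ball $B$.

Extend $v_0$ to a Lipschitz vector field on $\M$. Its period map $T$ from time $t$ is bi-Lipschitz and preserves $\mu_t$. By (U) and (M3), $T$ is uniquely ergodic on $K:={\rm supp}\,\mu_t$, hence minimal on $K$. So $K$ is a finite union of sets $T^n(B)$. It is then open and closed, which means $K=\T^d$. The Jacobians of these finitely many maps are bounded above and below. Therefore $C^{-1}\le\rho_0\le C$ on $\M$.

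Let $u_0$ be a weak KAM solution. By (M2), $Du_0=v_0-c$ is Lipschitz on $\M$. For either sign of $\ep$, estimate \eqref{limit} gives
$$\|D(u_\ep-u_0+\ep\log\rho_0)\|\le C\ep^2.$$
By the Sobolev-Poincar\'e inequality, there are a time $t_\ep$ and a constant $\kappa$ such that $h:=\ep^{-1}(u_\ep-u_0)(\cdot,t_\ep)-\kappa$ satisfies $\|h+\log\rho_0(\cdot,t_\ep)\|_{L^3}\le C|\ep|$. Thus the mean of $|h|$ on any ball of radius $\sqrt{|\ep|}$ is at most $C+C|\ep|^{1-d/6}\le C$. We also have $D^2h\le C|\ep|^{-1}{\rm Id}$. A concave function at the center of a ball is bounded in absolute value by a constant times the mean of its absolute value. Hence $|h|\le C$, and (O) holds.

Now \eqref{base} and Lemmas \ref{chart} and \ref{inter} give
$$\|v_s-v_{s/4}\|_6+\ep\|DR_s-DR_{s/4}\|_6\lesssim\ep^{2-d/6}\le\ep^{7/6}.$$
Summation over dyadic $\ep$ yields $\|v_s-v_0\|_6\le C\ep$ and $\|DR_s\|_6\le C$. Since $c+Du_{\pm\ep}=v_s\mp\ep DR_s$, this is (R).
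\end{proof}

\subsection{Analytic dependence on parameters}

Let $d$ be arbitrary, and assume (E) and (R). Then $\|DR_s\|_p\le C$. Fix a small $\ep_0\neq0$, and write $S,R,\rho,v,Q,X$ for the objects at $s=\ep_0^2$. Set $\ep=(1+\delta)\ep_0$ and $\zeta=\ep_0^2z$. Write the solution of \eqref{cell} with parameters $(c+\zeta,\ep)$ as
$$S-\ep R-2\ep\log f,\qquad\int f\rho=1 .$$

\begin{Prop}\label{holo}
There is $\beta>0$, independent of $\ep_0$, such that $f$ and $\bH(c+\zeta,\ep)$ extend holomorphically to $|\delta|,|z|<\beta$. There, $|f|_m\le C_m|\ep_0|^{-d/4}$ and $|\bH|\le C$.
\end{Prop}
\begin{proof}
Substitution into \eqref{cell} and use of \eqref{sym} give
\begin{equation}\label{feq}
Xf-\ep_0\Delta_\rho f=\ep_0(Kf-\lambda f),
\end{equation}
where $\lambda:=\{\bH(c+\zeta,\ep)-\bH(c,\ep_0)\}/(2\ep\ep_0)$ and
$$K:=\delta\Delta_\rho-\ep_0z\cdot D+\frac{(\ep^2-\ep_0^2)Q+(v-\ep DR)\cdot\zeta+\frac12\zeta\cdot\zeta}{2\ep\ep_0}.$$
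Let $\cH:=L^2(\T;H^1(\T^d))$, paired with its dual by $\langle F,g\rangle=\int Fg\rho$. Let $\cH_0$ be the subspace where $\int g\rho=0$. We have
$$\int Qgh\rho=-\int\big(DR\cdot D(gh)+\tfrac12|DR|^2gh\big)\rho .$$
Since $\|DR\|_p\le C$ and $H^1\subset L^{2p/(p-2)}$, the operator $K:\cH\to\cH^*$ has norm at most $C(|\delta|+|z|)$. It is holomorphic in $(\delta,z)$.

If $F\in\cH^*$ and $\langle F,1\rangle=0$, the Fredholm alternative gives a unique $g=\Gamma F\in\cH_0$ with $Xg-\ep_0\Delta_\rho g=\ep_0F$. Antisymmetry of $X$ gives $\int|Dg|^2\rho={\rm Re}\langle F,\bar g\rangle$. The function $t\mapsto\int_{\T^d}g\rho\,dx$ has mean zero, and its derivative has $L^2$-norm at most $C\|F\|_{\cH^*}$. By Poincar\'e's inequality, $\Gamma$ is bounded uniformly in $\ep_0$. For small $\beta$, the map
$$h\mapsto\Gamma\big(K(1+h)-\langle K(1+h),1\rangle(1+h)\big)$$
is therefore a contraction of the unit ball of $\cH_0$. Its fixed point gives a bounded holomorphic solution $f=1+h$, $\lambda=\langle Kf,1\rangle$ of \eqref{feq}.

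In moving coordinates, \eqref{feq} is a parabolic equation with leading part ${\rm sgn}(\ep_0)\partial_t-(1+\delta)\Delta_y$. By Lemma \ref{chart}, its coefficients are uniformly smooth. Interior estimates give $|f|_m\le C_m|\ep_0|^{-d/4}$.

For real $(\delta,z)$ near $0$, this solution is real and positive, so it is the one defined before the proposition. By real analyticity, the two agree for all real $|\delta|,|z|<\beta$.
\end{proof}

\begin{Cor}\label{temp}
Assume {\rm (E)} and {\rm (R)}.
\begin{enumerate}
\item Each of the families $g=v_s,\ \rho_s,\ \partial_cv_s,\ \partial_c\rho_s$ satisfies $|(s\partial_s)^jg|_m\le C_{j,m}\ep^{-A}$, with $A$ independent of $j$ and $m$.
\item If $\bH(c,\cdot)$ has a Taylor expansion at $0$, every derivative of $a$ is bounded as $s\to0$.
\item If $\bH$ has a Taylor expansion at $(c,0)$, every $s$-derivative of $D_c^2\bH(c,\sqrt s)$ is bounded as $s\to0$, and $D_c\bH(c,\ep)\to D_c\bH(c,0)$.
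\end{enumerate}
\end{Cor}
\begin{proof}
For $z=0$ and real $\delta$, the function $S-\ep R$ is an affine combination of $u_{\pm\ep_0}$. So Lemma \ref{chart} gives $|f|_m\le C_m$. Cauchy's estimates and Lemma \ref{inter} then give $|\partial_\delta^jf|_m\lesssim\ep_0^{\,0}$ at $(\delta,z)=0$. Cauchy's estimates also give $|\partial_\delta^j\partial_zf|_m\le C_{j,m}|\ep_0|^{-d/4}$.

Let $\ep_0>0$, and let $f^\pm$ be the functions associated with $\pm\ep_0$. The density and the velocity at $(c+\zeta,\ep^2)$ are
$$\frac{\rho f^+f^-}{\int\rho f^+f^-}\qquad\mbox{and}\qquad v+\zeta+\ep D\log\frac{f^-}{f^+}.$$
Differentiate at $(\delta,z)=0$, where $f^\pm=1$. Each resulting term contains at most one $z$-derivative, which proves claim 1.

For claim 3, take the Taylor polynomial $P_N$ even in $\ep$. The function $\bH-P_N$ is bounded for complex $|\delta|,|z|<\beta$ and is $O(\ep_0^{N+1})$ for real $(\delta,z)$. By Cauchy's estimates and Lemma \ref{inter},
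$$|\partial_s^j\partial_c^\alpha(\bH-P_N)(c,\sqrt s)|\lesssim\ep^{N+1-2j-2|\alpha|}.$$
Take $N$ large. Claim 2 is the same argument with $z=0$.
\end{proof}

\section{KAM torus from effective Hamiltonian}

\subsection{Smoothness of weak KAM solution}

\begin{Thm}\label{smooth}
Let $d\ge1$. Assume {\rm (R)}, and suppose that $\bH(c,\cdot)$ has a Taylor expansion at $0$. Then $v_s$ and $\rho_s$ extend to $C^\infty$-functions of $(x,t,s)\in\M\times[0,\infty)$. In particular, $u_0$ is $C^\infty$, the function $\rho_0$ is a smooth positive density of a Mather measure, and $Du_\ep$ is $C^\infty$ in $(x,t,\ep)\in\M\times\R$.
\end{Thm}
\begin{proof}
Fix a small $s=\ep^2$ and omit the subscript $s$. Define
$$\sigma(\tau):=\frac{S_{s(1+\tau)}-S_s}{\ep}=\sum_{j\ge1}\sigma_j\tau^j,\qquad r(\tau):=\frac{\rho_{s(1+\tau)}}{\rho_s}-1=\sum_{j\ge1}r_j\tau^j .$$
We have $\int_{\T^d}r_j\rho\,dx=0$ for every $t$.

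\medskip\noindent{\it Step 1: initial estimates.}
Let $|\tau|\le1/2$. By \eqref{base} and Lemmas \ref{chart} and \ref{inter},
$$\|D\sigma(\tau)\|_2+\|Dr(\tau)\|_2\lesssim\ep.$$
By (R), the corresponding norms $\|\cdot\|_p$ are bounded. Fix $q$ with $\max\{d,2\}<q<p$. H\"older's inequality gives $\eta>0$ such that the norms $\|\cdot\|_q$ are $\lesssim\ep^\eta$. By Corollary \ref{temp} and Lemma \ref{inter}, these bounds pass to the $\tau$-derivatives. Together with Morrey's inequality, we get for every $j\ge1$
\begin{equation}\label{init}
\|D\sigma_j\|+\|Dr_j\|\lesssim\ep,\qquad\|D\sigma_j\|_q+\|Dr_j\|_q+\|r_j\|_\infty\lesssim\ep^\eta .
\end{equation}

\medskip\noindent{\it Step 2: the identity.}
For any $r>-1$, expansion and integration by parts give
$$\int\frac{|D(\rho(1+r))|^2}{\rho(1+r)}=I-2\int Qr\rho+\int\frac{|Dr|^2}{1+r}\rho .$$
Set $\Phi(\tau;\sigma,r):=s^{-1}\cL_{s(1+\tau)}(S+\ep\sigma,\rho(1+r))$. If $\int r\rho=0$, then \eqref{sym} yields
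$$\Phi=\frac{a(s)}s-\frac\tau2I+\int\Big\{\tau Qr+\frac1\ep rX\sigma+\frac{1+r}2|D\sigma|^2-\frac{1+\tau}2\frac{|Dr|^2}{1+r}\Big\}\rho .$$
The pair $(\sigma(\tau),r(\tau))$ is a critical point of $\Phi(\tau;\cdot,\cdot)$, with critical value $a(s+s\tau)/s$.

Let $(\sigma^-,r^-)$ be its Taylor polynomial of degree $j-1$. Let $N_j$ be the coefficient of $\tau^{2j}$ in $\Phi(\tau;\sigma^-(\tau),r^-(\tau))$. The polynomial differs from the critical point by $\tau^j(\sigma_j,r_j)+O(\tau^{j+1})$. Expanding $\Phi$ around the critical point, we obtain
$$N_j=\frac{s^{2j-1}a^{(2j)}(s)}{(2j)!}+\int\Big\{\frac1\ep r_jX\sigma_j+\frac12|D\sigma_j|^2-\frac12|Dr_j|^2\Big\}\rho .$$
Stationarity in $\sigma$ means that
$$\int\big\{\ep^{-1}r(\tau)X\psi+(1+r(\tau))D\sigma(\tau)\cdot D\psi\big\}\rho=0$$
for all $\psi$. Take the coefficient of $\tau^j$ and choose $\psi=\sigma_j$. This eliminates $r_jX\sigma_j$ and reverses the sign of $|D\sigma_j|^2$:
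\begin{equation}\label{key}
\frac12\int\big(|D\sigma_j|^2+|Dr_j|^2\big)\rho=\frac{s^{2j-1}a^{(2j)}(s)}{(2j)!}-N_j-\sum_{i=1}^{j-1}\int r_iD\sigma_{j-i}\cdot D\sigma_j\,\rho .
\end{equation}
The terms of $\Phi$ that are at most quadratic in $(\sigma^-,r^-)$ have degree at most $2j-1$ in $\tau$. They do not contribute to $N_j$. Hence the last two terms of \eqref{key} form a finite linear combination, with absolute coefficients, of integrals
\begin{equation}\label{term}
\int r_{i_1}\cdots r_{i_m}\,Dw_k\cdot Dw_l\,\rho,\qquad m\ge1,\quad w=\sigma\mbox{ or }w=r .
\end{equation}
All indices lie in $\{1,\ldots,j\}$, and their sum is $2j$ or $2j-1$.

\medskip\noindent{\it Step 3: induction.}
Say that $P(\kappa)$ holds if there is $j_0$ such that $\|D\sigma_j\|+\|Dr_j\|\lesssim\ep^\kappa$ for all $j\ge j_0$. By \eqref{init}, $P(1)$ holds. We show that $P(\kappa)$ implies $P(\kappa+\eta/2)$.

Define $q^*$ by $1/q+1/q^*=1/2$. For $i\ge j_0$, the Sobolev-Poincar\'e inequality gives $\|r_i\|_{L^2_tL^{q^*}_x}\lesssim\ep^\kappa$. Consider an integral \eqref{term} with $j$ large.

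Suppose first that two of its indices are at least $j_0$. Estimate each of these two factors in $L^2(\M)$ if it is a gradient, and in $L^2_tL^{q^*}_x$ if it is not. Estimate the remaining gradients in $\|\cdot\|_q$ and all other factors in $\|\cdot\|_\infty$. H\"older's inequality applies in all three cases, because
$$\frac12+\frac12=\frac12+\frac1{q^*}+\frac1q=\frac2{q^*}+\frac2q=1.$$
There are at least three factors, so the integral is $\lesssim\ep^{2\kappa+\eta}$ by \eqref{init}.

Suppose next that at most one index is at least $j_0$. The other indices add up to at least $j-1$, so there are at least $(j-1)/j_0$ factors. By \eqref{init}, the integral is $\lesssim\ep^{\eta(j-1)/j_0}$. For large $j$ this is again $\lesssim\ep^{2\kappa+\eta}$.

By Corollary \ref{temp}, the first term on the right of \eqref{key} is $O(\ep^{4j-2})$. Thus $P(\kappa+\eta/2)$ follows. We conclude that $P(\kappa)$ holds for every $\kappa$.

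\medskip\noindent{\it Step 4: conclusion.}
For each $\kappa$ and all large $j$, we now have $\|\partial_s^jv_s\|+\|\partial_s^j\rho_s\|\lesssim\ep^{\kappa-2j}$. Corollary \ref{temp} and Lemma \ref{inter} give
$$\|D^m\partial_s^j(v_s,\rho_s)\|_\infty\lesssim\ep^{\kappa-2j-m/2-d/4}.$$
Given $i$ and $m$, choose $\kappa>2i+1+m/2+d/4$, and then $j>i$ large. The left hand side is at most $Cs^{i-j+1/2}$. Integrating $j-i$ times from a fixed positive $s$, we find that $D^m\partial_s^i(v_s,\rho_s)$ is bounded as $s\to0$.

Since $\rho_s\ge C^{-1}$, equations \eqref{sym} then bound all derivatives that involve $t$. This proves smoothness up to $s=0$. The lift of $\rho_0\,dxdt$ to the graph of $v_0$ is closed, with action $\lim_{s\to0}(-a(s)+sa'(s))=-\bH(c,0)$. So it is a Mather measure. Finally, $c+Du_\ep=v_{\ep^2}-\ep D\log\rho_{\ep^2}$.
\end{proof}

\subsection{Angle variable}

\begin{Thm}\label{torus}
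Let $d\ge1$. Assume {\rm (R)}, and suppose that $\bH$ has a Taylor expansion at $(c,0)$. Put $\omega:=D_c\bH(c,0)$. If {\rm (U)} holds or $\omega$ is nonresonant, there is a KAM torus of class $c$ and frequency $\omega$.
\end{Thm}
\begin{proof}
Fix a unit vector $e$, and let $\partial_e$ denote the derivative in $c$ in this direction. Set $\chi_s:=\partial_eS_s$ and $n_s:=\partial_e\rho_s$. Differentiation of \eqref{sym} gives
\begin{equation}\label{lin}
\begin{split}
&\partial_t\chi_s+v_s\cdot(e+D\chi_s)+s\Delta_{\rho_s}(n_s/\rho_s)=\partial_e\bH(c,\sqrt s),\\
&\partial_tn_s+\dv\big(n_sv_s+\rho_s(e+D\chi_s)\big)=0 .
\end{split}
\end{equation}
So $(\chi_s,n_s)$ is a critical point, under the constraint $\int n=0$, of
$$\Psi_s(\chi,n):=\int\Big\{n\big(\partial_t\chi+v_s\cdot(e+D\chi)\big)+\frac12|e+D\chi|^2\rho_s-\frac s2|D(n/\rho_s)|^2\rho_s\Big\}.$$
This is the second order term of $\cL_s$ under the variation $(e,\chi,n)$ of $(c,S,\rho)$. Since $\cL_s$ is stationary in $(S,\rho)$, the critical value is $b(s):=\frac12\partial_e^2\bH(c,\sqrt s)$. All derivatives of $b$ are bounded by Corollary \ref{temp}.

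Fix $s$. Denote by $\chi^j,n^j,v^j,\rho^j,b^j$ the coefficients of $\tau^j$ in the expansions at $s+\tau$. Let $(\chi^-,n^-)$ be the Taylor polynomial of degree $j-1$, and let $N_j$ now be the coefficient of $\tau^{2j}$ in $\Psi_{s+\tau}(\chi^-,n^-)$. We repeat Step 2 above, testing the $j$-th coefficient of the second equation of \eqref{lin} with $\chi^j$. For $j\ge1$, the result is
\begin{align*}
&\frac12\int\big(|D\chi^j|^2+s|D(n^j/\rho_s)|^2\big)\rho_s\\
&\qquad=b^{2j}-N_j-\int\Big\{\rho^je+\sum_{l=1}^j\big(n^{j-l}v^l+\rho^lD\chi^{j-l}\big)\Big\}\cdot D\chi^j .
\end{align*}
Put $M_j:=\|D\chi^j\|+\ep\|n^j\|_{L^2_tH^1_x}$ and $E_j:=1+\ep^{-1}\sum_{i<j}M_i$. Each $n^j$ has spatial mean zero, so the left hand side is at least $C^{-1}M_j^2$. The term $\int n^-\partial_t\chi^-$ has degree at most $2j-2$ in $\tau$ and does not contribute to $N_j$. All other coefficients are uniformly smooth by Theorem \ref{smooth}. Hence
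$$M_j^2\le C_j(E_j^2+E_jM_j),\qquad\mbox{so that}\qquad M_j\le C_jE_j .$$
By Corollary \ref{temp}, $M_0\le C\ep^{-A'}$ for some $A'\ge0$. Induction gives $M_j\le C_j\ep^{-A'-j}$.

Each $s$-derivative thus costs only $s^{-1/2}$. By Corollary \ref{temp} and Lemma \ref{inter},
$$\|D^m\partial_s^j(D\chi_s,n_s)\|_\infty\le C_{j,m}\,s^{-j/2-A_m},$$
with $A_m$ independent of $j$. Take $j>2A_m+2$ and integrate $j-1$ times in $s$. It follows that $D\chi_s$ and $n_s$ converge with all $x$-derivatives as $s\to0$. By \eqref{lin}, $\chi_s$ converges in $C^\infty(\M)$, and the limit satisfies
$$\partial_t\chi_0+v_0\cdot(e+D\chi_0)=\omega\cdot e.$$
Letting $e$ run through the standard basis, we obtain a smooth map $\theta=x+\chi$ that satisfies \eqref{angle}.

The map $\Theta(x,t):=(\theta(x,t),t)$ sends the flow of $\partial_t+v_0\cdot D$ to the linear flow of $(\omega,1)$, which preserves volume. Hence $J:=\det D\theta$ solves $\partial_tJ+\dv(Jv_0)=0$. So $F:=J/\rho_0$ is a smooth first integral.

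We claim that $F$ is constant. Under (U), the flow on $\M$ is uniquely ergodic with full support, and the claim follows. Suppose instead that $\omega$ is nonresonant and $F$ is not constant. Then some nonempty level set of $F$ has measure zero. Its image under $\Theta$ is a nonempty compact invariant null set of a minimal linear flow, which is impossible.

Since $J$ and $\rho_0$ both have integral one, $J=\rho_0>0$. Each $\theta(\cdot,t)$ is therefore a covering of degree one, that is, a diffeomorphism.
\end{proof}

\subsection{Expansion on Diophantine KAM torus}

The converse direction is the classical formal construction, combined with the maximum principle.

\begin{Prop}\label{conv}
Let $d\ge1$. Suppose that there is a KAM torus of class $c$ with a Diophantine frequency $\omega$. Then $\bH$ has a Taylor expansion at $(c,0)$, and {\rm (U)} and {\rm (R)} hold.
\end{Prop}
\begin{proof}
The flow on the torus is uniquely ergodic, so (M2) gives (U). Let $X_0:=\partial_t+(c+Du_0)\cdot D$. For each $g\in C^\infty(\M)$, Fourier series in $(\theta,t)$ give a smooth solution $w$ of $X_0w=g+{\rm const}$. Hence \eqref{cell} with parameters $(c+\zeta,\ep)$ can be solved order by order as a formal series in $(\zeta,\ep)$, starting from $u_0$.

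The truncation $u^N$ of degree $N$ solves the equation, with a polynomial $P_N(\zeta,\ep)$ in place of $\bH$, up to an error $O((|\zeta|+|\ep|)^{N+1})$. Compare $u^N$ with an exact solution at a maximum and at a minimum of their difference. This gives $\bH(c+\zeta,\ep)-P_N=O((|\zeta|+|\ep|)^{N+1})$.

Take $\zeta=0$ and $N=2$. Let $f:=\exp\{-(u_\ep-u^N)/(2\ep)\}$, normalized by $\max f=1$. Then
$$\partial_tf+(c+Du^N)\cdot Df-\ep\Delta f=O(\ep^2)f,\qquad Du^N=Du_0+O(\ep).$$
In the variables $y=\theta(x,t)-\omega t$ and $\tau=\ep t$, this is a uniformly parabolic equation with bounded coefficients and right hand side $O(\ep)$. The function $1-f$ is nonnegative and vanishes somewhere in each period. The Krylov-Safonov Harnack inequality \cite{KS} gives $1-f\le C|\ep|$. Thus $\osc(u_\ep-u^N)\le C\ep^2$. The one-sided bound \eqref{semi} turns this into $|Du_\ep-Du^N|\le C|\ep|$, which gives (R) for every $p$.
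\end{proof}

\subsection{Characterization of KAM torus}

\begin{Thm}\label{low}
Let $d\le5$, and suppose that the Mather measure of $L^{(c)}$ is unique.
\begin{enumerate}
\item If $\bH(c,\cdot)$ has a Taylor expansion at $0$, then the weak KAM solution is unique up to constants and $C^\infty$, the Mather measure has a smooth positive density on $\M$, and $Du_\ep$ is $C^\infty$ in $(x,t,\ep)\in\M\times\R$.
\item If $\bH$ has a Taylor expansion at $(c,0)$, then there is a KAM torus of class $c$ and frequency $D_c\bH(c,0)$.
\end{enumerate}
\end{Thm}
\begin{proof}
In both cases (E) holds, so Proposition \ref{UR} gives (R). Apply Theorems \ref{smooth} and \ref{torus}. Uniqueness of the solution follows from (M2), since the Mather set projects onto $\M$.
\end{proof}

\begin{Thm}\label{main}
Suppose that $\bH(\cdot,0)$ is differentiable at $c$ and that $\omega=D_c\bH(c,0)$ is Diophantine. For every $d$, the following are equivalent:
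\begin{itemize}
\item[{\rm (a)}] There is a KAM torus of class $c$.
\item[{\rm (b)}] $\bH$ has a Taylor expansion at $(c,0)$, and {\rm (R)} holds.
\end{itemize}
For $d\le5$, they are equivalent to
\begin{itemize}
\item[{\rm (c)}] $\bH$ has a Taylor expansion at $(c,0)$, and the Mather measure is unique.
\end{itemize}
For $d=1$, they are equivalent to
\begin{itemize}
\item[{\rm (d)}] $\bH(c,\cdot)$ has a Taylor expansion at $0$.
\end{itemize}
\end{Thm}
\begin{proof}
The frequency of a KAM torus of class $c$ is the rotation vector of a Mather measure, so it equals $\omega$. By Proposition \ref{conv}, (a) implies (b), (c) and (d). Theorem \ref{torus} shows that (b) implies (a), and Theorem \ref{low} shows that (c) implies (a).

Let $d=1$ and assume (d). By classical Aubry-Mather theory, an irrational rotation number has only one Mather measure \cite{MF}. So Theorem \ref{low} gives smooth $v_0$ and $\rho_0>0$ with $\partial_t\rho_0+\partial_x(\rho_0v_0)=0$ and $\int\rho_0v_0=\omega$. The form $\rho_0\,dx+(\omega-\rho_0v_0)\,dt$ is closed, with periods $1$ in $x$ and $0$ in $t$. Its primitive $\theta$ satisfies \eqref{angle} and $\partial_x\theta>0$.
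\end{proof}

In particular, for the periodically forced Burgers equation, a Diophantine class has a smooth invariant circle exactly when its viscous effective Hamiltonian has an asymptotic series in powers of $\ep^2$.

\end{document}
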